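\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WL}{WL}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\scp}[1]{\langle #1\rangle}

\begin{document}

\title[On the WL-dimension of schurian polyhedral graphs]{On the Weisfeiler-Leman dimension of schurian polyhedral graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $X$ is schurian if the color classes produced by the $2$-dimensional Weisfeiler-Leman algorithm are the orbits of $\aut(X)$ on ordered pairs of vertices. Li, Ponomarenko, and Zeman showed that a schurian polyhedral graph has WL-dimension at most~$2$, using the classification of finite spherical groups and computer calculations. We give a short proof that needs neither. By Mani's theorem, the graph is realized by a convex polytope that has all of its symmetries, and two reflections suffice to recover this polytope from the intersection numbers.
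\end{abstract}

\maketitle

\section{Introduction}

The \emph{WL-dimension} $\dim_{\scriptscriptstyle\WL}(X)$ of a graph $X$ is the least $m$ such that the $m$-dimensional Weisfeiler-Leman algorithm distinguishes $X$ from every graph not isomorphic to it, see~\cite{Grohe}. It is unbounded on the class of all graphs~\cite{CFI}, but does not exceed~$3$ for planar graphs~\cite{KPS}. Attempts to lower the latter bound led to a study of the $2$-dimensional algorithm on \emph{polyhedral}, that is, $3$-connected planar, graphs~\cite{KN,LPZ}.

The color classes that this algorithm constructs on the ordered pairs of vertices of $X$ form a coherent configuration $\WL(X)$. The orbits of a permutation group $G$ on ordered pairs form a coherent configuration $\inv(G)$, and the graph $X$ is called \emph{schurian} if $\WL(X)=\inv(\aut(X))$. Our aim is a short proof of the following result of Li, Ponomarenko, and Zeman~\cite[Theorem~1.1]{LPZ}.

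\begin{theorem}\label{t:dim}
Every schurian polyhedral graph has WL-dimension at most~$2$.
\end{theorem}

A graph $X$ has WL-dimension at most $2$ whenever $\WL(X)$ is separable (see Subsection~\ref{s:closure}). So Theorem~\ref{t:dim} is a consequence of the next statement, in which $X$ need not be schurian. This is \cite[Theorem~1.2]{LPZ}, where the groups in question are called strongly spherical.

\begin{theorem}\label{t:sep}
Let $G$ be the automorphism group of a polyhedral graph, acting on its vertices. Then $\inv(G)$ is separable.
\end{theorem}

We know of two earlier proofs of Theorem~\ref{t:dim}. The original one runs through the classification of finite spherical permutation groups~\cite{KNZ}. It applies several separability criteria to the infinite families and settles the remaining groups by computer. Recently, Garc\'ia, Montealegre, R\'ios-Wilson, and Valenzuela~\cite{GMRV} proved the much stronger theorem that all planar graphs have WL-dimension at most~$2$. Their paper takes about seventy pages and follows the case division of~\cite{KN}. We do not reprove that theorem.

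The proof below treats all polyhedral graphs at once. Its only nonelementary ingredient is Mani's theorem~\cite{Mani}, the classical result that underlies the description of $\aut(X)$ as a spherical group in~\cite{KNZ}. It allows us to regard the vertices of $X$ as a subset of $\mR^3$ whose full symmetry group is $\aut(X)$. In Section~\ref{s:euclid} we show that the coherent configuration of the full symmetry group of such a set is separable (Theorem~\ref{t:euclid}). Theorem~\ref{t:sep} is deduced from this in Section~\ref{s:proof}.

The tools of Section~\ref{s:euclid} come from earlier work. Transferring a Gram matrix along an algebraic isomorphism (Lemma~\ref{l:embed}) is an idea of~\cite[Section~4]{LPZ}. Reconstructing a point set by reflecting an empty angle is due to Delle Rose, Kozachinskiy, Rojas, Petrache, and Barcel\'o~\cite[Section~2]{DKRPB}. It was adapted to coherent configurations in~\cite[Section~4.2]{GMRV}, and Lemma~\ref{l:align} is a weak form of the alignment statement obtained there. What we add is the observation that, for Mani's polytope, this weak form already finishes the proof. An isometry between two point sets need not respect the colors of pairs, and further arguments are used in~\cite{GMRV} to deal with this. In our setting it always does, because the colors are the orbits of the full symmetry group.

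Both lemmas are proved here in full. Section~\ref{s:cc} contains the few facts on coherent configurations that we use; a systematic account is given in~\cite{CP}.

\section{Coherent configurations}\label{s:cc}

\subsection{Notation}
Let $\Omega$ be a finite nonempty set and $1_\Omega$ the diagonal of $\Omega^2$. For $s\subseteq\Omega^2$, we write $s^*$ for the converse relation and $A_s$ for the adjacency matrix. The image of a point, a pair, or a set $x$ under a mapping $g$ is written as $x^g$. The scalar product in $\mR^3$ is denoted by $\scp{\cdot\,,\cdot}$, and the orthogonal group by $O(3)$.

\subsection{Coherent configurations}
A \emph{coherent configuration} is a pair $\cX=(\Omega,S)$, where $S$ is a partition of $\Omega^2$ into \emph{basis relations} such that $1_\Omega$ is a union of basis relations, $s^*\in S$ for every $s\in S$, and for all $r,s,t\in S$ the \emph{intersection number}
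$$
c_{rs}^t=|\{\gamma\in\Omega:\ (\alpha,\gamma)\in r,\ (\gamma,\beta)\in s\}|
$$
is the same for all $(\alpha,\beta)\in t$. For $G\le\sym(\Omega)$, the basis relations of $\inv(G)$ are the orbits of $G$ on $\Omega^2$.

\subsection{Algebraic isomorphisms}
Let $\cX=(\Omega,S)$ and $\cX'=(\Omega',S')$ be coherent configurations. An \emph{algebraic isomorphism} $\varphi:\cX\to\cX'$ is a bijection $S\to S'$ that preserves all intersection numbers. A bijection $f:\Omega\to\Omega'$ \emph{induces} $\varphi$ if $s^f=\varphi(s)$ for all $s\in S$. One calls $\cX$ \emph{separable} if every algebraic isomorphism from $\cX$ to any coherent configuration is induced by a bijection.

Given $\varphi$, we write
$$
(\alpha,\beta)\sim(\alpha',\beta')
$$
if $(\alpha,\beta)\in s$ and $(\alpha',\beta')\in\varphi(s)$ for some $s\in S$. The left-hand pair is always taken in $\cX$ and the right-hand pair in $\cX'$. Every pair on either side is related to some pair on the other. The following two lemmas are standard.

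\begin{lemma}\label{l:pairs}
Let $(\alpha,\beta)\sim(\alpha',\beta')$. Then
\begin{enumerate}
\item[{\rm(1)}] $(\beta,\alpha)\sim(\beta',\alpha')$, and $\alpha=\beta$ if and only if $\alpha'=\beta'$,
\item[{\rm(2)}] there is a bijection $\gamma\mapsto\gamma'$ from $\Omega$ onto $\Omega'$ such that $(\alpha,\gamma)\sim(\alpha',\gamma')$ and $(\gamma,\beta)\sim(\gamma',\beta')$ for all $\gamma\in\Omega$,
\item[{\rm(3)}] $(\alpha,\alpha)\sim(\alpha',\alpha')$ and $(\beta,\beta)\sim(\beta',\beta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A basis relation $s$ lies in $1_\Omega$ exactly when $c_{rs}^t=0$ for all $r\ne t$, and $r=s^*$ exactly when $c_{rs}^t\ne0$ for some $t\subseteq 1_\Omega$. These conditions are preserved by~$\varphi$, which gives~(1). Next, let $(\alpha,\beta)\in t\in S$. For all $r,s\in S$, match the points counted by $c_{rs}^t$ at $(\alpha,\beta)$ with the equally many points counted by $c_{\varphi(r)\varphi(s)}^{\varphi(t)}$ at $(\alpha',\beta')$. This gives~(2). By~(1), the resulting bijection takes $\alpha$ to $\alpha'$ and $\beta$ to $\beta'$, whence~(3).
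\end{proof}

\begin{lemma}\label{l:spectrum}
Let $A=\sum_{s\in S}a_sA_s$ be a real symmetric matrix. Then the matrix $A'=\sum_{s\in S}a_sA_{\varphi(s)}$ is symmetric and has the same characteristic polynomial as~$A$.
\end{lemma}

\begin{proof}
Symmetry follows from Lemma~\ref{l:pairs}(1). Since $A_rA_s=\sum_tc_{rs}^tA_t$, the linear mapping $A_s\mapsto A_{\varphi(s)}$ is multiplicative. It also preserves traces, because a bijection as in Lemma~\ref{l:pairs}(2) satisfies $(\gamma,\gamma)\sim(\gamma',\gamma')$ for all $\gamma$, by Lemma~\ref{l:pairs}(3). Thus $A$ and $A'$ have the same size, and $\tr(A^k)=\tr((A')^k)$ for all $k\ge1$.
\end{proof}

\subsection{The coherent configuration of a graph}\label{s:closure}
The $2$-dimensional Weisfeiler-Leman algorithm first colors a pair $(\alpha,\beta)$ of vertices of $X$ according to whether they are equal, adjacent, or nonadjacent. It then repeatedly appends to this color the multiset, over all vertices $\gamma$, of the pairs formed by the colors of $(\alpha,\gamma)$ and $(\gamma,\beta)$. The stable color classes are the basis relations of $\WL(X)$. Each of them is invariant under $\aut(X)$.

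Suppose that the algorithm does not distinguish $X$ from some graph $X'$. Stable colors record both adjacency and intersection numbers. So matching the classes of equal color gives an algebraic isomorphism $\WL(X)\to\WL(X')$, under which the classes of adjacent pairs correspond to each other. Any bijection inducing it is an isomorphism from $X$ to $X'$. Hence $\dim_{\scriptscriptstyle\WL}(X)\le2$ if $\WL(X)$ is separable. (The converse also holds~\cite{FKV}, but is not needed.)

\section{Coherent configurations in Euclidean space}\label{s:euclid}

In this section, $\Omega$ is a finite set of nonzero vectors spanning $\mR^3$. We denote by $G(\Omega)$ the group of permutations of $\Omega$ induced by those $g\in O(3)$ for which $\Omega^g=\Omega$. Let $\cX=(\Omega,S)$ be a coherent configuration such that the scalar product is constant on each basis relation; for example, $\cX=\inv(G(\Omega))$. Fix an algebraic isomorphism $\varphi$ from $\cX$ to an arbitrary coherent configuration $\cX'=(\Omega',S')$.

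\begin{lemma}\label{l:embed}
The set $\Omega'$ can be identified with a subset of $\mR^3$ so that
\begin{equation}\label{e:scalar}
(\alpha,\beta)\sim(\alpha',\beta')\quad\Rightarrow\quad\scp{\alpha,\beta}=\scp{\alpha',\beta'}.
\end{equation}
\end{lemma}

\begin{proof}
The Gram matrix $A$ of $\Omega$ is a linear combination of the matrices $A_s$, and is positive semidefinite of rank~$3$. By Lemma~\ref{l:spectrum}, the matrix $A'$ is also positive semidefinite of rank~$3$. So it is the Gram matrix of some vectors $\rho(\alpha')\in\mR^3$, $\alpha'\in\Omega'$. If $(\alpha,\beta)\sim(\alpha',\beta')$, then $\scp{\rho(\alpha'),\rho(\beta')}=\scp{\alpha,\beta}$ by the definition of $A'$, and hence $\|\rho(\alpha')-\rho(\beta')\|=\|\alpha-\beta\|$ by Lemma~\ref{l:pairs}(3). By Lemma~\ref{l:pairs}(1), this shows that $\rho$ is injective, and we identify $\alpha'$ with $\rho(\alpha')$.
\end{proof}

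From now on, $\Omega'$ is a subset of $\mR^3$ satisfying~\eqref{e:scalar}. By Lemma~\ref{l:pairs}(3), related pairs then have equal Gram matrices. We are free to move $\Omega'$, together with $\cX'$, by any element of $O(3)$, since this does not affect~\eqref{e:scalar}.

\begin{lemma}\label{l:align}
If $(\alpha,\beta)\sim(\alpha',\beta')$, then there is $g\in O(3)$ such that $\Omega^g=\Omega'$ and $(\alpha,\beta)^g=(\alpha',\beta')$.
\end{lemma}

\begin{proof}
Assume first that $\alpha$ and $\beta$ are linearly independent. As the two pairs have equal Gram matrices, we can move $\Omega'$ so that $\alpha'=\alpha$ and $\beta'=\beta$. Let $\sigma$ be the reflection in the plane spanned by $\alpha$ and $\beta$. A vector is determined up to $\sigma$ by its length and its scalar products with $\alpha$ and $\beta$. Therefore the bijection $\delta\mapsto\delta'$ from Lemma~\ref{l:pairs}(2) satisfies
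\begin{equation}\label{e:mirror}
\delta'\in\{\delta,\delta^\sigma\}\quad\text{for all }\delta\in\Omega.
\end{equation}

Take cylindrical coordinates with axis $\mR\alpha$ and angle $\theta\in(-\pi,\pi]$ vanishing at~$\beta$. Since $\Omega$ spans $\mR^3$, it has points outside the plane of $\sigma$. Among them, choose $\gamma$ with the least value of $\varepsilon=|\theta(\gamma)|$. Then $0<\varepsilon<\pi$, and we orient the angle so that $\theta(\gamma)=\varepsilon$. Moving $\Omega'$ by $\sigma$ if necessary, we may assume that $\gamma'=\gamma$; this preserves $\alpha'$, $\beta'$, and~\eqref{e:mirror}. Now $(\alpha,\gamma)\sim(\alpha,\gamma)$, so the argument that gave~\eqref{e:mirror} applies to this pair as well. It yields a second bijection $\Omega\to\Omega'$, taking each $\delta$ to $\delta$ or $\delta^\tau$, where $\tau$ is the reflection in the plane spanned by $\alpha$ and $\gamma$.

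We claim that $\Omega=\Omega'$. Let $h:\mR^3\to\{0,\pm1\}$ be the characteristic function of $\Omega$ minus that of $\Omega'$. The two bijections show that $h$ sums to zero over each of the sets $\{x,x^\sigma\}$ and $\{x,x^\tau\}$. Thus
\begin{equation}\label{e:odd}
h(x^\sigma)=h(x^\tau)=-h(x)\quad\text{for all }x\in\mR^3.
\end{equation}
Consider the closed wedge $W=\{0\le\theta\le\varepsilon\}$, including the axis. Its boundary lies in the planes of $\sigma$ and $\tau$, where $h=0$ by~\eqref{e:odd}. Its interior contains no point of $\Omega\cup\Omega^\sigma$ by the choice of $\gamma$, and hence no point of $\Omega'$ by~\eqref{e:mirror}. So $h$ vanishes on $W$, and by~\eqref{e:odd} on $W\cup W^\sigma=\{|\theta|\le\varepsilon\}$. Again by~\eqref{e:odd}, $h$ is invariant under $\sigma\tau$, which is a rotation through $2\varepsilon$ about the axis. A suitable power of this rotation takes any given vector into $W\cup W^\sigma$. Thus $h=0$ everywhere. This proves the claim, and with it the lemma for independent $\alpha$ and $\beta$.

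Now let $\beta=c\alpha$ with $c\in\mR$. Choose $\delta\in\Omega\setminus\mR\alpha$ and, by Lemma~\ref{l:pairs}(2), a point $\delta'$ with $(\alpha,\delta)\sim(\alpha',\delta')$. The first case gives $g\in O(3)$ with $\Omega^g=\Omega'$ and $\alpha^g=\alpha'$. Since $\|\beta'-c\alpha'\|=\|\beta-c\alpha\|=0$, we also have $\beta^g=c\alpha'=\beta'$.
\end{proof}

\begin{theorem}\label{t:euclid}
For every finite set $\Omega$ of nonzero vectors spanning $\mR^3$, the coherent configuration $\inv(G(\Omega))$ is separable.
\end{theorem}

\begin{proof}
Let $\cX=\inv(G(\Omega))$, and let $\varphi:\cX\to\cX'$ be an algebraic isomorphism. By Lemmas~\ref{l:embed} and~\ref{l:align}, we may assume that $\Omega'=\Omega$ and that~\eqref{e:scalar} holds. Let $s\in S$, $(\alpha,\beta)\in s$, and $(\alpha',\beta')\in\varphi(s)$. Applying Lemma~\ref{l:align} once more, we find an element of $G(\Omega)$ taking $(\alpha,\beta)$ to $(\alpha',\beta')$. Since $s$ is an orbit of this group, $(\alpha',\beta')\in s$. Thus $\varphi(s)\subseteq s$ for all $s\in S$. The relations $\varphi(s)$ cover $\Omega^2$, so all these inclusions are equalities, and the identity mapping induces~$\varphi$.
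\end{proof}

\section{Proof of Theorem~\ref{t:sep}}\label{s:proof}

We use the following symmetric version of Steinitz's theorem.

\begin{theorem}[Mani~\cite{Mani}]\label{t:mani}
Every polyhedral graph is isomorphic to the graph of vertices and edges of a $3$-dimensional convex polytope $P\subset\mR^3$ such that each automorphism of this graph is induced by an isometry of $\mR^3$ mapping $P$ onto itself.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
Let $G=\aut(X)$ for a polyhedral graph $X$. Identify $X$ with the graph of the polytope $P$ from Theorem~\ref{t:mani}, and place the origin at the centroid of its vertex set $\Omega$. The origin is then an interior point of $P$, so the vectors of $\Omega$ are nonzero and span $\mR^3$.

An isometry mapping $P$ onto itself fixes the centroid and hence belongs to $O(3)$. Therefore $G\le G(\Omega)$. Conversely, an element of $O(3)$ that preserves $\Omega$ preserves its convex hull $P$, and hence permutes the edges of $P$. Therefore $G(\Omega)\le G$. Thus $G=G(\Omega)$, and $\inv(G)$ is separable by Theorem~\ref{t:euclid}.
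\end{proof}

If $X$ is schurian, then $\WL(X)=\inv(G)$, and Theorem~\ref{t:dim} follows by Subsection~\ref{s:closure}.

\begin{remark}
The authors of~\cite{LPZ} expect every polyhedral graph to be schurian, and this has been checked up to $16$ vertices~\cite{Reh}. We do not settle this question, but our argument restates it geometrically. A polyhedral graph $X$ is schurian if and only if it is the graph of a convex polytope in $\mR^3$, with the origin in its interior, such that the scalar product of vertices is constant on each basis relation of $\WL(X)$. For necessity, take the polytope used above. For sufficiency, apply Lemma~\ref{l:align} to the identity algebraic isomorphism of $\WL(X)$: any two pairs of the same color lie in one orbit of $G(\Omega)\le\aut(X)$.
\end{remark}

\end{document}
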